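# Spiky Membranes without a Lattice. Generation of Tension at Every Fugacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gas of spikes and antispikes that Kleinert proposed for fluid membranes. Spikes may sit anywhere on such a membrane, and we prove that this changes the phase diagram suggested by lattice models. The associated sine-Gordon field acquires a tension at every fugacity $z>0$, so there is no phase of bound quadrupoles. For small $z$ the field is logarithmically rough, with a tension of exact order $z^2/\log^2 z$. For large $z$ it is flat.

## I. Introduction

We want to show that a gas of spikes on a fluid membrane always contains free dipoles, however stiff the membrane is, and to determine its dilute and dense phases.

Kleinert [1] argued that nonlinear curvature energies select a spike amplitude $A$, and that spikes interact through the Green function of $\Delta^2$. He arrived at the energy density $\frac12\kappa_0(\Delta u)^2-z'\cos(A\kappa_0u)$. Absorbing $A\kappa_0$ into $u$ and measuring lengths in units of $1/(A\sqrt{\kappa_0})$ gives

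$$
Z=\int\mathcal Du\,\exp\Big\{-\int d^2x\,\big[\tfrac12(\Delta u)^2-z\cos u\big]\Big\},\qquad z=\frac{z'}{\kappa_0A^2}. \tag{1}
$$

From lattice models of melting [2,3] he inferred that a stiff membrane binds its spikes into quadrupoles. This phase would be reached by one first-order transition or by two Kosterlitz–Thouless transitions.

Later work gave conflicting indications. A variational treatment of (1) found a first-order transition to a tensionless phase [4]. A renormalization group calculation by Cuerno and Moro predicted instead that the cosine generates a tension [5]. Recently Cipriani, Dan and Hazra [6] proved that the integer-valued lattice version has height variance of order $L^2$ at high temperature. Thus the tensionless phase exists on a lattice, and the prediction of [5] fails there. We know of no rigorous result on the phases of the continuum model, and shall prove that its fluctuations follow [5].

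We work on a torus of side $L$ and area $V=L^2$, with distance $|x|$. The Gaussian part of (1) is normalized to one. Its constant mode is uniform on $[0,2\pi)$, and its other modes have covariance $G$, with $\hat G(k)=k^{-4}$. No ultraviolet cutoff is needed. Set

$$
\Gamma(k)=V^{-1}\langle|\hat u(k)|^2\rangle,\qquad D(x)=\langle[u(x)-u(0)]^2\rangle .
$$

The letters $c,C$ denote positive numerical constants, which may change from line to line.

**Theorem.** *There are numbers $0<z_0<z_1$ with the following properties. Put $\ell=\log(1/z)$ and $\xi=\ell/z$ for $z\le z_0$, and $\xi=\xi(z_0)$ for $z>z_0$. Let $L\ge L_0(z)$.*

*(a) For every $z>0$ and $k\neq0$,*

$$
\Gamma(k)\le\min\{k^{-4},\,C\xi^2k^{-2}\},\qquad D(x)\le C\xi^2\log(2+|x|/\xi). \tag{2}
$$

*(b) For $z\le z_0$ and $|x|\ge C\xi$, we have $D(x)\ge c\,\xi^2\log(|x|/\xi)$.*

*(c) For $z\ge z_1$, we have $D(x)\le C$ for all $x$.*

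A free surface of tension $\sigma$ has $D(x)\simeq(\pi\sigma)^{-1}\log|x|$. In this sense (a) and (b) give

$$
\sigma\asymp z^2/\log^2(1/z)\qquad(z\to0).
$$

The difference from the lattice is that dipole moments are not quantized. A spike can be displaced by an arbitrarily small amount, and Section III turns this freedom into a proof of screening.

## II. Reminder of Correlation Properties of the Spike Gas

Expanding (1) in $z$ gives a neutral gas of charges $q_i=\pm1$, each with fugacity $z/2$. Its charge density is $n=\sum_iq_i\delta_{x_i}$ and its energy is $H=\frac12(n,Gn)$. We write $u(f)=\int uf$ and $n(g)=\int ng$, and call $f$ neutral if $\int f=0$.

For neutral $f$, Gaussian integration gives $\langle e^{iu(f)}\rangle=e^{-(f,Gf)/2}\langle e^{-n(Gf)}\rangle$. Hence

$$
\langle u(f)^2\rangle=(f,Gf)-\langle n(Gf)^2\rangle,\qquad \langle e^{u(f)}\rangle\le e^{(f,Gf)/2}. \tag{3}
$$

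The density of $m$ distinct spikes at $y_1,\dots,y_m$ is $z^m\langle\prod_j\cos u(y_j)\rangle\le z^m$. Completing the square in $n(g)-H$ gives in the same way

$$
\Big\langle\sum_i\delta(y-x_i)\,e^{n(g)}\Big\rangle\le z\,e^{\|\Delta g\|^2/2}, \tag{4}
$$

where $\|\cdot\|$ is the $L^2$ norm.

We shall use the inequalities of Ginibre [7] and of Fröhlich and Park [8]. Let $\langle\cdot\rangle_\nu$ be a centered Gaussian measure reweighted by $\exp\int\nu(d\rho)\cos u(\rho)$. Here $\nu$ is a finite measure on linear functionals $\rho$ of integer total charge.

**Lemma 1.** *If $|\nu'|\le\nu$ and $f$ has integer total charge, then $\langle\cos u(f)\rangle_{\nu'}\le\langle\cos u(f)\rangle_\nu$. For neutral $f$, the variance $\langle u(f)^2\rangle$ cannot increase when*

- *$\nu'$ is replaced by such a $\nu$;*
- *the Gaussian covariance is lowered, with $\nu\ge0$;*
- *a Gaussian variable is constrained to $2\pi\mathbb Z$, with $\nu\ge0$.*

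*Proof.* Write two independent copies of the Gaussian field as $u=\phi-\psi$ and $u'=\phi+\psi$, with $\phi,\psi$ independent and equally distributed. The sum of the two exponents is

$$
\int\cos\phi(\rho)\cos\psi(\rho)\,d(\nu+\nu')+\int\sin\phi(\rho)\sin\psi(\rho)\,d(\nu-\nu').
$$

Also $\cos u(f)-\cos u'(f)=2\sin\phi(f)\sin\psi(f)$. Expanding the exponential expresses the difference of the averages as a sum of squares. Variances follow by letting $f\to0$.

An extra energy $\frac12u(g)^2$ is the limit of $\epsilon^{-2}[1-\cos\epsilon u(g)]$. Any lowering of the covariance is a limit of such additions, as one sees by discretizing $\nu$. The constant mode counts here as a Gaussian variable of infinite variance. An integer constraint is the limit of a cosine with diverging coefficient. ∎

Let $p=V^{-1}\log Z$ be the pressure. For any region $B$,

$$
\mathrm{Prob}(\text{no spike in }B)=\big\langle e^{-z\int_B\cos u}\big\rangle\le e^{-p|B|}. \tag{5}
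$$

Indeed, minus the logarithm of the left side is $z\int_0^1dt\int_B\langle\cos u\rangle$, with fugacity $tz$ in $B$ and $z$ outside. By Lemma 1 this can only decrease if the fugacity is $tz$ everywhere, and then it equals $p|B|$.

We also need, for large $L$,

$$
p\ge cz^2/\ell\quad(z\le z_0),\qquad\qquad p\ge z-C\sqrt z\quad(z\ge1). \tag{6}
$$

Let $Z_\mu$ be the partition function with $k^{-4}$ replaced by $(k^4+\mu^4)^{-1}$. Comparing Gaussian densities gives

$$
Z\ge Z_\mu\prod_{k\ne0}(1+\mu^4/k^4)^{-1/2}\ge Z_\mu\, e^{-C\mu^2V}.
$$

For small $z$, take $\mu=z^2$ and tile the torus by squares $Q$ of side between 1 and 2. The same interpolation shows that $Z_\mu\ge\prod_QZ_\mu(Q)$, where $Z_\mu(Q)$ allows spikes only in $Q$. All terms of its fugacity expansion are nonnegative, so

$$
Z_\mu(Q)\ge1+\frac{z^2}4\int_Q\!\int_Q e^{-D_\mu(x-y)/2}\ge1+\frac{cz^2}{\ell}.
$$

We used that the Gaussian variance $D_\mu(x)\le C|x|^2[\ell+\log(1/|x|)]$ is bounded for $|x|\le\ell^{-1/2}$. This gives the first bound in (6).

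For the second, take $\mu^4=z$ and restrict the constant mode to within $z^{-1/4}$ of zero. The Gaussian mean of $u^2$ is then at most $C/\sqrt z$. Apply Jensen's inequality and $\cos u\ge1-u^2/2$.

## III. Generation of Tension at Every Fugacity

By Lemma 1 it suffices to prove (a) for $z\le z_0$. By (3), we need a lower bound on charge fluctuations. We obtain it by integration by parts, in the manner of Mermin [9], with a displacement field that depends on the configuration.

In a sector with fixed charges, let $X=(X_i)$ be a Lipschitz vector field on the space of positions, and put $\mathcal S=X\cdot\nabla H-\operatorname{div}X$. Integration by parts gives

$$
\langle\mathcal S\,n(g)\rangle=\langle X\cdot\nabla n(g)\rangle,\qquad
\langle\mathcal S^2\rangle=\big\langle\nabla^2H(X,X)+\operatorname{tr}(\nabla X)^2\big\rangle .
$$

Since $\nabla^2H$ has only logarithmic singularities, these identities follow from the smooth case by approximation. Expanding $\langle[n(g)-\mathcal S]^2\rangle\ge0$, we find

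$$
\langle n(g)^2\rangle\ge2\langle X\cdot\nabla n(g)\rangle-\big\langle\nabla^2H(X,X)+\operatorname{tr}(\nabla X)^2\big\rangle. \tag{7}
$$

**Choice of displacements.** Fix $k\ne0$, and let $F(y)=(k/|k|)\sin(k\cdot y)$ and $f=-\operatorname{div}F$. Then $\langle u(f)^2\rangle=\frac12Vk^2\Gamma(k)$. Share each point $y$ among the spikes by setting

$$
\pi_i(y)=\frac{e^{-|y-x_i|}}{\sum_je^{-|y-x_j|}},\qquad v_i=\int\pi_i,\qquad P_i=\int\pi_iF,\qquad X_i=q_iP_i .
$$

Thus $|X_i|\le v_i$ and $\sum_iv_i=V$. Under this displacement the charge changes at the rate $\dot n=-\operatorname{div}P$, where $P=\sum_iP_i\delta_{x_i}$. Since $\sum_j|\nabla_j\pi_i|\le2\pi_i$, we have $\operatorname{tr}(\nabla X)^2\le4\sum_iv_i^2$.

Split $G=G_>+G_<$, with $\hat G_>=k^{-4}(1+k^4)^{-1}$ and $\hat G_<=(1+k^4)^{-1}$. The Hessian of $G_<$ has a logarithmic singularity and decays exponentially, so its $L^1$ and $L^2$ norms are bounded uniformly in $L$. With $\Phi=G_>*n$, differentiating $H$ twice gives

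$$
\nabla^2H(X,X)\le(\dot n,G_>\dot n)+\sum_iv_i^2\Theta_i,\qquad
\Theta_i=|\nabla^2\Phi(x_i)|+2\sum_{j\ne i}|\nabla^2G_<(x_i-x_j)| .
$$

Insert (7), with $g=Gf$, into (3). The terms $(f,G_<f)$ and $2|(\dot n,G_<f)|$ are each at most $V$. Therefore

$$
\tfrac12Vk^2\Gamma(k)\le\big\langle(f-\dot n,\,G_>(f-\dot n))\big\rangle+\Big\langle\sum_iv_i^2(4+\Theta_i)\Big\rangle+2V. \tag{8}
$$

The empty configuration, where $X=0$, contributes at most $VL^2e^{-pV}\le V$ for large $L$. We omit it from the averages below.

**Moments of the weights.** By (6) we may choose $R=C\sqrt\ell/z\ge12$ with $pR^2\ge1$. Let $d(y)$ be the distance from $y$ to the nearest spike. If $|y-x_i|>2d(y)$, then $\pi_i(y)\le e^{-|y-x_i|/2}$. Hence

$$
T(y):=\sum_i\pi_i(y)\,e^{3|y-x_i|/R}\le e^{6d(y)/R}+\sum_ie^{-|y-x_i|/4}.
$$

By (5), $d(y)>t$ has probability at most $e^{-t^2/R^2}$. The moments of the last sum are bounded because the $m$-point densities are at most $z^m\le1$. So each moment of $T(y)$ is bounded by a numerical constant.

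Next put

$$
M(y)=\sum_iv_ie^{-|y-x_i|/R}\le\int d^2y'\,e^{-|y-y'|/R}\,T(y').
$$

Since $v_i\le e^{|y-x_i|/R}M(y)$, we have $\sum_iv_i^{m+1}\le\int TM^m$ for $m\le3$. Hölder's inequality gives

$$
\Big\langle\sum_iv_i^2\Big\rangle\le CVR^2,\qquad\Big\langle\sum_iv_i^4\Big\rangle\le CVR^6. \tag{9}
$$

**The second term of (8).** Each entry of $\nabla^2\Phi(y)$ has the form $n(g)$ with $\|\Delta g\|\le C$. Use $|t|\le\ell+ze^{|t|}$ and (4) for these entries, and the two- and three-point density bounds for the sum over $j$. This gives

$$
\Theta_i\le C\ell+\Theta_i',\qquad\Big\langle\sum_i\Theta_i'^{\,2}\Big\rangle\le CVz^2 .
$$

By (9) and the Cauchy–Schwarz inequality, the second term of (8) is at most $CV(R^2\ell+R^3z)\le CVR^2\ell$.

**The first term of (8).** We have

$$
F-P=\int d^2y\sum_i\pi_i(y)F(y)\,(\delta_y-\delta_{x_i}).
$$

Each difference $\delta_y-\delta_{x_i}$ is the divergence of a unit current along a shortest segment. Replacing it by this current defines a tensor measure $J$ with $F-P=\operatorname{div}J$.

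Let $\hat Y(k')=(k'^2+4R^{-2})^{-1}(1+k'^2)^{-1}$. We estimate the Fourier modes $|k'|\ge1/R$ directly and the others through $J$, using $\hat Y\ge R^2/10$ for the latter. This gives

$$
(f-\dot n,\,G_>(f-\dot n))\le C\big[(F-P,\,Y(F-P))+R^{-2}(J,YJ)\big].
$$

The kernel $Y$ is proportional to a difference of two Yukawa potentials, and satisfies $0\le Y(x)\le C\log R\;e^{-|x|/R}$.

Both $\delta_y-\delta_{x_i}$ and the current divided by $R$ are supported within $r_i=|y-x_i|$ of $y$, and have total mass at most $2e^{r_i/R}$. The right side is therefore at most

$$
C\log R\iint d^2y\,d^2y'\;T(y)T(y')\,e^{-|y-y'|/R}.
$$

Its average is at most $CVR^2\log R$.

Altogether, $k^2\Gamma(k)\le CR^2\ell=C\xi^2$. The bound $\Gamma\le k^{-4}$ follows from (3). Summation in $D(x)=2V^{-1}\sum_{k\neq0}(1-\cos k\cdot x)\Gamma(k)$ completes the proof of (a).

## IV. Roughness of the Dilute Gas

We now reduce the model to a lattice surface by steps that can only lower its variance. We use two known results.

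*Delocalization* (Dario, van Engelenburg and Garban [10, Theorem 1.6], extending [11]). Let $h:\mathbb Z^2\to\mathbb Z$ vanish outside $\{-N,\dots,N\}^2$ and have weight $\exp[-\frac1{2\beta_0}\sum(\nabla h)^2]$. Impose $\nabla h=0$ independently on each bond with probability $1/4$. For a suitable constant $\beta_0$, the disorder average of $\langle h_0^2\rangle$ is at least $c\log N$ for all $N$.

*Domination* (Liggett, Schonmann and Stacey [12]). A random set of bonds with a fixed range of dependence and sufficiently small marginals is stochastically dominated by independent bonds of density $1/4$.

The next lemma passes from annealed to quenched disorder, a strategy also used in [10].

**Lemma 2.** *Let $\nu_0,\nu\ge0$ and $\lambda=1/10$. Let $\omega$ be a Poisson process of intensity $12\nu$. For neutral $f$,*

$$
\langle u(f)^2\rangle_{\nu_0+\nu}\ge\mathbb E\,\langle u(f)^2\rangle_{\nu_0+\lambda\omega}.
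$$

*Proof.* The Fourier coefficients of $\lambda^{-1}(e^{\lambda\cos t}-1)$ dominate those of $\cos t$. By Lemma 1 we may make this replacement in the $\nu$ term. Expanding its exponential gives a mixture of the measures $\langle\cdot\rangle_{\nu_0+\lambda\omega}$.

Relative to the Poisson law, the mixing density is proportional to $(12\lambda)^{-|\omega|}Z_{\nu_0+\lambda\omega}$. It decreases when a point is added, because $e^\lambda<12\lambda$. The variance also decreases, by Lemma 1. The Harris–FKG inequality for Poisson processes gives the claim. ∎

Take $f=\delta_x-\delta_0$. By Lemma 2 we may replace the cosine in (1) by factors $e^{\lambda\cos u(x_i)}$ at Poisson points of density $12z$.

Put $s=\ell$ and $r=z^{-1/4}$. We sort the points into three classes.

- A *single* has no other point within distance $s$.
- A *dimer* is a pair $x_1,x_2$ at distance $d\le s$, with no third point within distance $r$ of either.
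- All other points are *crowded*. Their density is at most $Cz^3s^2r^2=Cz^{5/2}\ell^2$.

**Integrating out local modes.** To each single attach a smooth bump $\beta$, equal to one at the point and supported within $s/2$ of it. To each dimer attach a bump $\beta$, equal to one at both points and supported within $2s$ of $x_1$. These can be chosen with $\|\Delta\beta\|^2\le C/s^2$.

To each dimer attach also a tilt

$$
\psi(y)=\frac{(x_2-x_1)\cdot(y-x_1)}{d}\;\chi\!\left(\frac{\log(|y-x_1|/s)}{\log(r/2s)}\right).
$$

Here $\chi$ is smooth, equal to one on $(-\infty,0]$ and zero on $[1,\infty)$. Then $\psi(x_1)=0$ and $\psi(x_2)=d$. The Laplacian $\Delta\psi$ is supported in $s\le|y-x_1|\le r/2$ and bounded there by $C/(\ell|y-x_1|)$. Hence $\|\Delta\psi\|^2\le C/\ell$.

Functions attached to different singles or dimers have disjoint supports, which contain no other Poisson points. Let $\zeta$ be their sum with independent Gaussian coefficients, of variance $\tau=cs^2$ for bumps and $\tau'=c\ell$ for tilts. For small $c$, the covariance of $\zeta$ on neutral functions is at most $G/2$.

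By Lemma 1 we may replace $u$ by $w+\zeta$, where $w$ is independent of $\zeta$ and has covariance $G/2$. Also by Lemma 1, $\langle\zeta(f)^2\rangle$ is at most its Gaussian value, which is at most $C\ell r^2$. Thus

$$
D(x)\ge\tfrac12\,\mathbb E\langle w(f)^2\rangle-C\ell r^2. \tag{10}
$$

Integrating out $\zeta$ turns the weight of a dimer into

$$
\sum_{m,m'}I_m(\lambda)I_{m'}(\lambda)\,e^{-(m+m')^2\tau/2-m'^2d^2\tau'/2}\,e^{imw(x_1)+im'w(x_2)}=I_0(\lambda)^2(1+\mathcal A+\mathcal B).
$$

Here $I_m$ are modified Bessel functions, $\mathcal A$ collects the terms with $m=-m'\ne0$, and $\mathcal B$ those with $m+m'\ne0$.

Measure a Fourier series by the sum of the absolute values of its coefficients. This norm is submultiplicative. Since $e^{2\lambda}-1<1/4$, the norms of $\mathcal A$ and $\mathcal B$ are at most $\frac14e^{-\tau'd^2/2}$ and $\frac14e^{-\tau/2}$. Up to a constant, the logarithm of the weight is therefore a sum of two cosine series:

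- $\log(1+\mathcal A)$, which depends only on $w(x_1)-w(x_2)$ and has norm at most $e^{-\tau'd^2/2}$;
- $\log[1+\mathcal B/(1+\mathcal A)]$, which has norm at most $e^{-\tau/2}$.

A single gives only a series of the second kind.

Replace all coefficients by their absolute values, using Lemma 1, and apply Lemma 2 again. Call a single or dimer *charged* if it receives a term of the second kind, and a dimer *active* if it receives one of the first kind. Given the points, these marks are independent, with probabilities at most $12e^{-\tau/2}$ and $12e^{-\tau'd^2/2}$. Charged points thus have density at most $Cze^{-c\ell^2}$. Active dimers have density at most

$$
Cz^2\int d^2y\,e^{-\tau'|y|^2/2}\le Cz^2/\ell .
$$

**Reduction to a lattice surface.** Take a square grid of spacing $b=\sqrt\epsilon\,\xi$ with a vertex at $x$, where $\epsilon$ is a small constant. For small $z$ we have $r\ll b$.

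Call a plaquette *defective* if it contains a crowded point, a charged point, or more than $\ell$ active dimers. A dimer is counted at its point $x_1$. By Markov's inequality, a plaquette is defective with probability at most

$$
Cb^2\big(z^{5/2}\ell^2+ze^{-c\ell^2}+z^2/\ell^2\big)\le C\epsilon .
$$

These events have a fixed range of dependence on the grid.

Let $N=\lfloor|x|/4b\rfloor$. Consider heights $h_j$ that vanish outside the box $\{-N,\dots,N\}^2$ centered at $x$, and are constant on the $3\times3$ block of plaquettes around every defective one.

Let $w_0$ interpolate the values $2\pi h_j$ by a fixed smooth partition of unity, scaled by $b$. We choose it so that $w_0$ is constant within $b/4$ of each vertex, and depends in each plaquette only on the four corner values. Set

$$
w[h]=w_0-\sum_{\text{active dimers}}\frac{w_0(x_2)-w_0(x_1)}{d}\,\psi .
$$

Dimers in defective plaquettes contribute nothing to this sum. Every other plaquette has at most $\ell$ terms. They have disjoint supports, and each has bending energy at most $C(\ell b^2)^{-1}$ times the sum of $(\nabla h)^2$ over nearby bonds. Consequently

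$$
\|\Delta w[h]\|^2\le Cb^{-2}\sum(\nabla h)^2 .
$$

By Lemma 1 we may therefore replace $w$ by $w[h]$, where $h$ is Gaussian with weight $\exp[-Cb^{-2}\sum(\nabla h)^2]$. We may then constrain all $h_j$ to be integers.

Now $w[h]\in2\pi\mathbb Z$ at all crowded and charged points, and $w[h](x_1)=w[h](x_2)$ on all active dimers. Every remaining cosine equals one. Moreover, $w[h](f)=2\pi h_0$.

We are left with an integer-valued Gaussian surface with $\nabla h=0$ on a random set of bonds. Fix $\epsilon$ so that the domination result applies. Restrict $h$ further to multiples of $\lfloor cb\rfloor$, with $c$ so small that the rescaled coupling is at most $1/2\beta_0$. Lemma 1 and the delocalization result give

$$
\mathbb E\langle w(f)^2\rangle\ge cb^2\log N .
$$

Since $\ell r^2\ll b^2$, inequality (10) proves (b).

## V. Flatness of the Dense Gas

By Lemma 1 it suffices to prove (c) for one large $z$. We use a Peierls argument.

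Tile the torus by cells $Q$ of side $a\in[z^{-1/4},2z^{-1/4}]$, and let $\tilde Q$ be the $3\times3$ block around $Q$. Let $A_Q$ be the best affine $L^2$ approximation to $u$ on $\tilde Q$. Denote the averages of $1-\cos u$ and $(u-A_Q)^2$ over $\tilde Q$ by $U_Q$ and $\eta_Q^2$. For $m$ cells with disjoint blocks,

$$
\big\langle e^{\sqrt z\sum U_Q}\big\rangle\le e^{Cm},\qquad\big\langle e^{c\sqrt z\sum\eta_Q^2}\big\rangle\le e^{Cm}. \tag{11}
$$

The first bound follows from (5) and (6), with $B$ the union of the blocks.

For the second, write the exponential of the quadratic form $\mathcal Q=\sum\eta_Q^2$ as a Gaussian average of exponentials of linear forms. By (3), its expectation is at most the Gaussian one. Poincaré's inequality gives $\mathcal Q\le Ca^2\|\Delta u\|^2$. The Gaussian mean of $\mathcal Q$ is at most

$$
CmV^{-1}\sum_{k\ne0}k^{-4}\min\{1,a^4k^4\}\le Cma^2 .
$$

The resulting determinant $\det(1-2c\sqrt z\,G\mathcal Q)^{-1/2}$ is therefore at most $e^{Cm}$ for small $c$.

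Call $Q$ *good* if $U_Q+\eta_Q^2\le\delta$, and *bad* otherwise. For a good cell, the average of $1-\cos A_Q$ is at most $2\delta$. Fix $\delta$ small enough that this forces $A_Q$ to lie within $1/2$ of some $2\pi N_Q$, $N_Q\in\mathbb Z$, throughout $\tilde Q$. This is possible by compactness, since the average tends to one for large slopes. Decreasing $\delta$ if necessary, all nine cell averages of $u$ in $\tilde Q$ lie within 1 of $2\pi N_Q$. Adjacent good cells then have the same $N_Q$.

Any $m$ cells include at least $m/25$ with disjoint blocks. By (11), they are all bad with probability at most $\gamma^m$, where $\gamma\to0$ as $z\to\infty$. Connect bad cells through edges and corners. Except with probability $CL^2e^{-cL}$, all bad clusters have diameter below $L/10$. The good cells that are not enclosed by a bad cluster then form a connected set, with a common integer $N_*$.

Start at any cell $Q_0$ and walk to the right until this set is first reached, at $Q_j$. If $j=i\ge1$, then $Q_{i-1}$ belongs to a bad cluster of at least $i$ cells. For large $z$ this has probability at most $e^{-i}$.

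The cell averages $u_i$ along the row satisfy $|u_{i+1}-2u_i+u_{i-1}|\le C\eta_{Q_i}$. Summing twice, backwards from $Q_j$, gives

$$
|u_0-2\pi N_*|\le1+2j+Cj\sum_{i=1}^j\eta_{Q_i}.
$$

By (11) and the Cauchy–Schwarz inequality, the right side has a bounded second moment. The exceptional event is negligible, because (3) bounds fourth moments of height differences by $CL^4$.

Differences of cell averages thus have bounded variance. By (a), so does the difference between $u(y)$ and the average over its cell. This proves (c).

## VI. Consequences for Membranes

Since $D(x)$ decreases with $z$, there is a single threshold $z_c\in[z_0,z_1]$ separating unbounded from bounded fluctuations of $u$. On neither side can $D(x)$ grow faster than a logarithm.

**Dipoles are always free.** Inserting a neutral test charge $f$ costs the free energy $W(f)=-\log\varphi(f)$, where $\varphi(f)=\langle\cos u(f)\rangle$. The expansion in the proof of Lemma 1 shows that $\varphi(f+g)\varphi(f-g)$ is a positive semidefinite kernel in $f,g$. Hence $\varphi(2f)\ge\varphi(f)^4$, as was shown for lattice Gaussians in [13]. Iterating gives

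$$
W(f)\le\tfrac12\langle u(f)^2\rangle .
$$

By (2), a spike–antispike pair of size $|x|$ costs at most $C\xi^2\log(2+|x|/\xi)$, uniformly in $L$. Its bare energy diverges like $|x|^2\log L$. Two opposite dipoles of size $|x|$ cost at most $2D(x)$, however far apart they are.

The quadrupole phase is therefore absent at every fugacity. Both scenarios of [1] end in that phase, so neither occurs in the continuum model (1).

**Caps and further length scales.** Replace $G$ by any kernel with $0\le\hat K(k)\le\Lambda k^{-4}$. Lemma 1 compares this model with the kernel $\Lambda G$, which is (1) at fugacity $z/\Lambda$ after a change of scale. So (a), (c) and the unbinding of dipoles persist, with constants depending on $\Lambda$. An example is $\hat K=k^{-4}(1+l^2k^2)e^{-r_0^2k^2}$, which has both molecular caps and an extra length $l$ of the kind considered in [1,3].

**The shape of the membrane.** If $u$ itself is read as a height, as in [4,5], then (2) shows that its slopes over a unit distance have finite variance for every $z>0$. In the spike picture, however, the height is the superposition $G*n$ of the spike profiles. By (3) its spectrum is

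$$
k^{-4}-\Gamma(k)=k^{-4}\,[1-O(\xi^2k^2)] .
$$

In the original units this tends to $1/(\kappa_0k^4)$, whatever $A$ and $z$ may be. At long wavelengths the spikes alone bend the surface as much as thermal undulations do, and its mean square slope diverges like $\log L$.

We have not determined the order of the transition at $z_c$, the constant in the law for $\sigma$, or the scaling limit of the rough phase. Hard cores between spikes lie outside the class covered by Lemma 1.

## VII. Possible Consequences for Strings

In [1], the binding of spikes was offered as a route to smooth strings with infinite persistence length. In the linearized model (1) this route is closed, since the spikes increase the slope fluctuations at every stiffness. Our theorem does not cover the full reparametrization-invariant action, for which the existence of a smooth phase remains undecided here.
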